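\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\begin{frontmatter}

\title{Exact sum rules for the temperature, energy density and degrees of freedom of the QGP from the freeze-out surface in $A-A$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the temperature, energy density and pressure of the matter formed in a heavy ion collision can be computed from its freeze-out surface, with no simulation and no assumed equation of state above freeze-out. The results are exact for smooth, ideal, boost invariant flow that starts at rest, with arbitrary transverse profile and arbitrarily strong transverse expansion. A line integral on the surface gives the time integral of the temperature along each fluid world line. Two surface integrals give the space-time averages of $\varepsilon$ and $P$. Two neighbouring surfaces give the mean initial temperature. A family of surfaces with a common initial shape determines the whole function $\varepsilon/T^4$, in closed form for a Gaussian profile. For a single central event class with convex transverse expansion we also bound the mean number of degrees of freedom from both sides. As an illustration, a published fit to ALICE Pb-Pb spectra at $\sqrt{s_{NN}}=2.76$ TeV gives a time averaged central temperature of 240--260 MeV, $\langle P\rangle/\langle\varepsilon\rangle=0.15$--$0.22$ and between 21 and 45 degrees of freedom.
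\end{abstract}

\begin{keyword}
Quark gluon plasma \sep Heavy-ion collisions \sep Equation of state
\end{keyword}
\end{frontmatter}

\section{Introduction}

The ratio $\varepsilon/T^4$ counts the degrees of freedom (DOF) of hot QCD matter. To measure it one needs $\varepsilon$ and $T$ of the same matter at the same time. This is hard because the observed hadrons are emitted only after the matter has expanded and cooled \cite{MR}.

Mishra et al.\ \cite{source} took $T$ from ALICE spectra through the Color String Percolation Model (CSPM), and $\varepsilon$ from the Bjorken formula \cite{bjorken}. In Pb-Pb collisions they found that $\varepsilon/T^4$ rises from 11 at 210 MeV to 16 at 230 MeV, well above lattice QCD \cite{lattice}. The rise has since been interpreted as a second transition, to a free gas \cite{second1,second2}. In this approach the temperature depends on the string model, and the energy density omits the longitudinal work.

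Gardim et al.\ \cite{gardim} included the expansion through an effective temperature and volume, and obtained $s/T^3=14\pm3.5$ at $T=222\pm9$ MeV. The CMS measurement of the speed of sound uses the same construction \cite{cms}. Both effective quantities are calibrated on simulations, and Gavassino et al.\ \cite{gavassino} have stressed that the effective volume is not known in general until the equation of state is known. Bayesian analyses \cite{pratt} simulate a parametrized family of equations of state. The work closest to ours is that of Stephanov and Yin \cite{SY}. They reconstructed a freeze-out surface from data, integrated the Khalatnikov potential along it and evolved the fluid backward. They did so in 1+1 dimensions and with an assumed equation of state.

Our aim is to remove both the simulation and the assumed equation of state, while keeping the full transverse expansion. We obtain the following from the freeze-out surface:
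\begin{enumerate}
\item the time integrated temperature, Eq.~(\ref{kelvin});
\item the mean energy density and pressure, Eq.~(\ref{averages});
\item the initial temperature, Eq.~(\ref{Ti}), and the complete equation of state, Eq.~(\ref{volterra});
\item a two-sided bound on the DOF, Eq.~(\ref{bracket}), which also uses the initial central entropy density.
\end{enumerate}
The tools are classical. They are the potential form of relativistic flow \cite{khal,LL,baym} and a dilatation identity of the Pohozaev type \cite{poho}. Shafranov \cite{shaf} used identities of this kind to obtain the pressure of a confined plasma from boundary measurements. To our knowledge the four results above are new.

Sections 2 and 3 introduce the flow potential and fix it on the freeze-out surface. The temperature, the energy density and the initial state are treated in sections 4, 5 and 6. Sections 7 and 8 deal with the DOF and with Pb-Pb collisions, and section 9 with the limits of the method.

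\section{Potential flow of the fireball}

We consider a boost invariant ideal fluid at zero baryon density. Its pressure $P(T)$ is an unknown smooth function, with $s=dP/dT$ positive and increasing. The enthalpy density is $w=\varepsilon+P=Ts$. The velocity is $u^\mu=(\gamma,\bm u)$ in the coordinates $(\tau,\bm x)$, with $\gamma^2=1+\bm u^2$. Extensive quantities are per unit rapidity, so $d^4x=\tau\,d\tau\,d^2x$. Conservation of entropy, energy and transverse momentum reads
\begin{align}
\partial_\tau(\tau s\gamma)+\nabla\cdot(\tau s\bm u)&=0,\label{ent}\\
\partial_\tau[\tau(w\gamma^2-P)]+\nabla\cdot(\tau w\gamma\bm u)&=-P,\label{en}\\
\partial_\tau(\tau w\gamma u_i)+\partial_j[\tau(wu_iu_j+P\delta_{ij})]&=0.\label{mom}
\end{align}
With $dP=s\,dT$ the Euler equation takes the form \cite{LL}
\begin{equation}
u^\mu[\partial_\mu(Tu_\nu)-\partial_\nu(Tu_\mu)]=0.\label{euler}
\end{equation}

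Let $\Omega$ be the region where $T$ exceeds the freeze-out temperature $T_f$. Its boundary consists of a base $B$ at the initial time $\tau_0$ and of the isothermal freeze-out surface $\Sigma$. We make three assumptions.
\begin{itemize}
\item[(a)] The fluid has no transverse velocity at $\tau_0$. Its initial entropy density $s_0(\bm x)$, with temperature $T_0(\bm x)$, is arbitrary.
\item[(b)] The flow is smooth in a neighbourhood of $\Omega\cup\Sigma$ that is swept out by world lines starting at $\tau_0$.
\item[(c)] $\Omega$ is bounded, $\Sigma$ is a regular level surface of $T$, and every connected piece of $\Sigma$ reaches $\tau_0$.
\end{itemize}
No azimuthal symmetry is needed until section 7. By $\tau_0=0$ we mean the limit at fixed $\tau_0s_0(\bm x)$, taken with a bounded profile of finite extent.

Define $\phi$ at each point by integrating the temperature over the proper time $\tau_p$ of the world line that reaches it,
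\begin{equation}
\phi=\int T\,d\tau_p,\qquad \phi=0\ \text{ at }\tau_0.\label{phidef}
\end{equation}
This function is a potential for the flow. To see this, put $a_\mu=Tu_\mu-\partial_\mu\phi$. Equation (\ref{phidef}) gives $u^\mu a_\mu=0$. With Eq.~(\ref{euler}), the Lie derivative of $a$ along $u$ is
\[
u^\mu(\partial_\mu a_\nu-\partial_\nu a_\mu)+\partial_\nu(u^\mu a_\mu)=0.
\]
At $\tau_0$ the transverse components of $a$ vanish by (a), and then $u^\mu a_\mu=0$ makes $a_\tau$ vanish too. A linear homogeneous transport equation with zero initial data has only the zero solution. Hence $a=0$, that is
\begin{equation}
\partial_\tau\phi=T\gamma,\qquad \nabla\phi=-T\bm u.\label{pot}
\end{equation}

\section{Determination of the potential $\phi$ at freeze-out}

By freeze-out data we mean the surface $\Sigma$, the velocity on it, and the hadron gas values $T_f$, $s_f$, $P_f$. These are the ingredients of the Cooper-Frye formula \cite{CF}, and they are what fits to spectra and femtoscopy aim to determine. They fix the four-volume $V_4$ of $\Omega$, the area $A$ of $B$ and the entropy flux
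\[
dS=s_f\,u^\mu d\Sigma_\mu .
\]
By Eq.~(\ref{ent}) the total flux is $S=\int_\Sigma dS=\tau_0\int_Bs_0\,d^2x$.

The data also fix $\phi$ on $\Sigma$. Since $T=T_f$ there, Eq.~(\ref{pot}) gives
\begin{equation}
\phi(X)=T_f\int_{C}(\gamma\,d\tau-\bm u\cdot d\bm x),\label{phisigma}
\end{equation}
where $C$ is any curve on $\Sigma$ from its edge at $\tau_0$ to the point $X$. The same is therefore true of
\begin{equation}
\chi=\phi-T_f(\tau\gamma-\bm x\cdot\bm u-\tau_0),\label{chi}
\end{equation}
which up to a constant is the Khalatnikov potential \cite{khal,SY} evaluated on $\Sigma$.

\section{Connection between $\phi$ and temperature}

Equations (\ref{phidef}) and (\ref{phisigma}) are two expressions for the same number. For the world line that freezes out at $X$,
\begin{equation}
\int T\,d\tau_p=T_f\int_{C}(\gamma\,d\tau-\bm u\cdot d\bm x).\label{kelvin}
\end{equation}
The left side runs through the hot interior, and the right side contains only freeze-out data. This is Kelvin's circulation theorem, applied to a contour that is closed through the initial surface.

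At the centre of a symmetric collision $\bm u=0$. If the centre freezes out at $\tau_f$ with potential $\phi_c$, its time averaged temperature is
\begin{equation}
\bar T=\frac{1}{\tau_f-\tau_0}\int_{\tau_0}^{\tau_f}T(\tau,0)\,d\tau=\frac{\phi_c}{\tau_f-\tau_0}.\label{Tbar}
\end{equation}

An inequality survives when only part of $\Sigma$ is known. Along any future directed causal curve in $\Omega$ or on $\Sigma$, with proper time element $d\ell$, we have $u_\mu dx^\mu\ge d\ell$ and $T\ge T_f$. Therefore
\begin{equation}
d\phi\ge T_f\,d\ell .\label{causal}
\end{equation}
Replacing the unknown first part of $C$ by such a curve gives a lower bound on $\bar T$.

\section{Energy density and pressure}

Equations (\ref{ent}) and (\ref{pot}) imply
\[
\partial_\tau(\tau s\gamma\phi)+\nabla\cdot(\tau s\bm u\phi)=\tau sT(\gamma^2-\bm u^2)=\tau w .
\]
We integrate over $\Omega$. The base does not contribute because $\phi=0$ there, so
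\begin{equation}
W\equiv\int_\Omega(\varepsilon+P)\,d^4x=\int_\Sigma\phi\,dS .\label{W}
\end{equation}

A second relation follows from dilatations. Put $p=P-P_f$ and $k=\tau\gamma-\bm x\cdot\bm u$. Multiply Eq.~(\ref{en}) by $\tau$ and Eq.~(\ref{mom}) by $-x_i$, and add. Then add the identity $\partial_\tau(\tau^2P_f)+\nabla\cdot(\tau\bm xP_f)=4\tau P_f$. The result is
\begin{equation}
\partial_\tau[\tau(w\gamma k-\tau p)]+\nabla\cdot[\tau(wk\bm u-p\bm x)]=\tau(w-4p).\label{dil}
\end{equation}
On $\Sigma$ we have $p=0$, and the flux is $T_f\int_\Sigma k\,dS$. The base contributes $-\tau_0^2\int_B(\varepsilon+P_f)\,d^2x=-\tau_0(G+T_fS)$, where
\begin{equation}
G=\tau_0\int_Be(s_0)\,d^2x,\qquad e(s)=\varepsilon(s)-T_fs+P_f .\label{G}
\end{equation}
The function $e$ vanishes at $s_f$, and $de/ds=T-T_f$. Integrating Eq.~(\ref{dil}) and eliminating $W$ with Eq.~(\ref{W}), we find
\begin{equation}
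4\Pi=\int_\Sigma\chi\,dS+\tau_0G,\qquad \Pi\equiv\int_\Omega(P-P_f)\,d^4x .\label{Pi}
\end{equation}

If $c_s^2\le1/3$ at high temperature, $e$ grows at most as $s^{4/3}$. Then $\tau_0G=O(\tau_0^{2/3})$, and this term disappears for $\tau_0=0$. The averages over $\Omega$ are in that case
\begin{equation}
\langle P\rangle=P_f+\frac1{4V_4}\int_\Sigma\chi\,dS,\qquad
\langle\varepsilon\rangle=\frac1{V_4}\int_\Sigma\phi\,dS-\langle P\rangle .\label{averages}
\end{equation}
The longitudinal work and the transverse flow are included exactly. The volume $V_4$ is geometric and needs no calibration. For $\tau_0>0$ we have $G\ge0$, so the same expressions bound $\langle P\rangle$ from below and $\langle\varepsilon\rangle$ from above.

\section{Initial temperature and $\varepsilon/T^4$}

For $\tau_0>0$ the term $\tau_0G$ carries the information on the initial state. It can be isolated because $\Pi$ can be obtained in a second way.

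Consider a smooth one-parameter family of flows obeying (a)--(c), with the same equation of state, $\tau_0$ and $T_f$. An example is a multiplicity scan at fixed geometry. Let $\delta$ denote the derivative along the family, taken at a fixed space-time point when it acts on a field. Equation (\ref{pot}) gives $T^2=(\partial_\tau\phi)^2-(\nabla\phi)^2$, so that
\[
\delta T=\gamma\,\partial_\tau\delta\phi+\bm u\cdot\nabla\delta\phi .
\]
The integrand of $\Pi$ vanishes on $\Sigma$, so the motion of $\Sigma$ does not contribute to $\delta\Pi$. Using Eq.~(\ref{ent}) and $\delta\phi=0$ on $B$, we obtain
\begin{equation}
\delta\Pi=\int_\Omega s\,\delta T\,d^4x=\int_\Sigma\delta\phi\,dS .\label{HJ}
\end{equation}
The right side is known from the data. Follow any point $(\tau,\bm x)$ that moves with $\Sigma$, and denote its rates of change by dots. Then Eq.~(\ref{pot}) gives
\[
\delta\phi=\dot\phi-T_f(\gamma\dot\tau-\bm u\cdot\dot{\bm x}),
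\]
where $\dot\phi$ is the change of the surface value (\ref{phisigma}).

Comparing Eq.~(\ref{HJ}) with the derivative of Eq.~(\ref{Pi}) gives the central result,
\begin{equation}
\boxed{\;\tau_0\,\delta G=4\int_\Sigma\delta\phi\,dS-\delta\!\int_\Sigma\chi\,dS\;}\label{main}
\end{equation}
The left side refers only to the initial state and the right side only to freeze-out.

Since $e=0$ on the edge of $B$, we have $\delta G=\tau_0\int_B(T_0-T_f)\,\delta s_0\,d^2x$. Likewise $\delta S=\tau_0\int_B\delta s_0\,d^2x+\tau_0s_f\,\delta A$. The mean initial temperature is therefore
\begin{equation}
T_i\equiv\frac{\int_BT_0\,\delta s_0\,d^2x}{\int_B\delta s_0\,d^2x}
=T_f+\frac{4\int_\Sigma\delta\phi\,dS-\delta\!\int_\Sigma\chi\,dS}{\tau_0\,(\delta S-\tau_0s_f\,\delta A)} .\label{Ti}
\end{equation}
If the members of the family differ only in normalization, then $\delta s_0\propto s_0$ and $T_i$ is the entropy weighted mean of $T_0$.

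We now recover the equation of state. Take a family $s_0=\lambda f(\bm x)$ with a fixed continuous shape $f$ of maximum 1. The shape need not be known. Let the family start at the threshold $\lambda=s_f$, where $\Omega$ is empty and $G=0$, and put $t=\ln(\lambda/s_f)$. For this family $\delta S=S\,\delta t+\tau_0s_f\,\delta A$, so the data determine $t$. Integrating Eq.~(\ref{main}) then gives $G(t)$. The initial energy of the hot region follows as
\begin{equation}
E_0=G+T_fS-\tau_0P_fA .
\end{equation}

Define $h(t)=de/d\ln s=s\,(T-T_f)$ at $s=s_fe^t$. At a point of $B$ we have $e(\lambda f)=\int_0^{t+\ln f}h(t')\,dt'$. The set where $t+\ln f>t'$ is the base of the member $t-t'$, and has area $A(t-t')$. Integration over $\bm x$ gives
\begin{equation}
G(t)=\tau_0\int_0^tA(t-t')\,h(t')\,dt' ,\label{volterra}
\end{equation}
in which both $G$ and $A$ are known.

This equation has only one solution. Titchmarsh's theorem \cite{titch} states that if the convolution of two integrable functions vanishes on $[0,t_m]$, then they vanish almost everywhere on intervals $[0,\alpha]$ and $[0,\beta]$ with $\alpha+\beta\ge t_m$. Here $A(t)>0$ for every $t>0$, so the difference of two solutions vanishes on all of $[0,t_m]$. From $h$ we obtain
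\begin{equation}
s=s_fe^t,\qquad T=T_f+\frac{h(t)}{s},\qquad \varepsilon=T_fs-P_f+\int_0^th(t')\,dt' .\label{eos}
\end{equation}
Thus \emph{the freeze-out data of the family determine $\varepsilon/T^4$ at every temperature from $T_f$ up to the highest initial temperature reached.}

For a Gaussian $f=e^{-r^2/R_G^2}$ the area is $A=\pi R_G^2t$, and the solution is explicit. With $v=\pi R_G^2\tau_0$,
\begin{equation}
\frac{\varepsilon}{T^4}=\frac{T_fs-P_f+G'(t)/v}{\left[T_f+G''(t)/(vs)\right]^4}.\label{gauss}
\end{equation}

Equation (\ref{main}) can be checked independently when the transverse gradients are small. Each point then follows Bjorken flow, $s=\sigma/\tau$ with $\sigma=\tau_0s_0$. Let
\[
\Phi(\sigma)=\int_{\tau_0}^{\sigma/s_f}(T-T_f)\,d\tau=\sigma\int_{s_f}^{\sigma/\tau_0}(T-T_f)\frac{ds}{s^2}.
\]
To leading order on $\Sigma$ we have $dS=\sigma\,d^2x$, $T_f\bm u=-\nabla\Phi$, $\chi=\Phi-\bm x\cdot\nabla\Phi$ and $\delta\phi=\Phi'\delta\sigma$. An integration by parts gives $\delta\int\chi\,dS=\int(\Phi+3\sigma\Phi')\,\delta\sigma\,d^2x$. The right side of Eq.~(\ref{main}) is then $\int(\sigma\Phi'-\Phi)\,\delta\sigma\,d^2x$. Since $\sigma\Phi'-\Phi=\tau_0(T_0-T_f)$, this equals $\tau_0\,\delta G$, as it should.

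\section{Degrees of freedom from one event class}

A useful bound needs only one azimuthally symmetric surface, together with the initial central value $\sigma_0=\tau_0s_0(0)$. The latter follows from $S$ and the nuclear geometry.

We count the DOF by $\nu(T)=45s/(2\pi^2T^3)$, which is 47.5 for the ideal three flavor gas. Its mean over the history of the centre is defined by
\begin{equation}
\bar\nu^{1/3}=\frac{\int\nu^{1/3}\,T\,d\tau}{\int T\,d\tau}
=\left(\frac{45}{2\pi^2}\right)^{1/3}\frac{1}{\phi_c}\int_{\tau_0}^{\tau_f}s^{1/3}d\tau .\label{nubar}
\end{equation}

Near the axis $\bm u=H(\tau)\bm x$. Let $b=\exp\int_{\tau_0}^\tau H\,d\tau$ be the transverse scale factor. Equation (\ref{ent}) gives $s=\sigma_0/(\tau b^2)$ on the axis. We know that $b=1$ and $b'=0$ at $\tau_0$. At freeze-out the data give $b_f=[\sigma_0/(\tau_fs_f)]^{1/2}$ and $b'_f=H_fb_f$.

We assume that $b(\tau)$ is convex, so that the expansion at the centre does not slow down. This holds whenever the centre remains a local maximum of the temperature. Indeed, Eq.~(\ref{pot}) gives $\partial_\tau(Tu_r)+\partial_r(T\gamma)=0$, where $u_r$ is the radial component of $\bm u$. At first order in $r$ this is $(Tb')'=-b\,\partial_r^2T\ge0$. Hence $Tb'$ is nonnegative and nondecreasing. It follows that $s$ and $T$ decrease, and so $b'$ is nondecreasing.

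A convex function lies above its tangents and below its chord. Thus $b_1\le b\le b_2$, with
\[
b_1=\max\{1,\ b_f[1-H_f(\tau_f-\tau)]\},\qquad
b_2=1+(b_f-1)\frac{\tau-\tau_0}{\tau_f-\tau_0}.
\]
Writing $I_j=\int_{\tau_0}^{\tau_f}(\tau b_j^2)^{-1/3}d\tau$, we obtain from Eq.~(\ref{nubar})
\begin{equation}
\frac{45\,\sigma_0}{2\pi^2}\left(\frac{I_2}{\phi_c}\right)^3\le\bar\nu\le
\frac{45\,\sigma_0}{2\pi^2}\left(\frac{I_1}{\phi_c}\right)^3 .\label{bracket}
\end{equation}
The two bounds coincide when there is no transverse expansion.

Gubser's exact solution \cite{gubser} tests them when the expansion is strong. It has $\tau_0=0$, constant $\nu$ and $b=1+q^2\tau^2$. Take $q=1$ and $\tau_f=1$, so that the central area has grown fourfold. The exact integral is $\Gamma(1/3)^2/[4\Gamma(2/3)]=1.325$, while $I_2=1.229$ and $I_1=1.382$. The bounds are then $0.80\,\nu$ and $1.13\,\nu$.

\section{Pb-Pb collisions at the LHC}

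A complete freeze-out surface has not been measured. The numbers in this section use a simple parametrization and are an illustration.

For 0--10\% Pb-Pb collisions at 2.76 TeV, Ref.~\cite{MV} fitted the ALICE spectra with a blast wave that includes resonance decays. The surface is a disk of radius $R$ at time $\tau_f$, with $T_f=149$ MeV, $\langle\beta_T\rangle=0.65$ and $\pi R^2\tau_f=3925$ fm$^3$. The entropy is $S=11335$ \cite{hanus}. We vary $\tau_f$ from 9.5 to 11.5 fm, roughly the range between the pion and kaon emission times from femtoscopy \cite{hbt}. We take $\tau_0=0$ and the hadron gas value $P_f\simeq0.6\,T_f^4$.

The fitted velocity profile is not smooth at $r=0$. We replace it by $u_r=u_Rr/R$ with the same $\langle\beta_T\rangle$, which gives $u_R=1.41$ and $s_f=2.07$ fm$^{-3}$. We close the surface with a straight wall from $R_0=7$ fm at $\tau=0$ to $R$ at $\tau_f$. The wall moves with the fluid and emits nothing, since the fit assigns all emission to the disk. For the initial density we take $\sigma_0=2S/(\pi R_0^2)=147$ fm$^{-2}$, as for a parabolic profile.

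Put $\Delta=R-R_0$, $\ell=(\tau_f^2-\Delta^2)^{1/2}$ and $z=r^2/R^2$. On the disk, Eqs.~(\ref{phisigma}) and (\ref{chi}) give
\[
\phi=T_f\left[\ell+\tfrac12u_RR\,(1-z)\right],\qquad
\chi=T_f\left[\ell+\tfrac12u_RR\,(1+z)-\tau_f\gamma\right].
\]
The entropy weighted means of $z$ and $\gamma$ are 0.543 and 1.428. The four-volume is $V_4=\pi\tau_f^2(R_0^2/2+2R_0\Delta/3+\Delta^2/4)$, and $H_f=u_R/R$. Table \ref{tab} lists the results.

\begin{table}[h]
\centering
\caption{Equations (\ref{Tbar}), (\ref{averages}) and (\ref{bracket}) for the parametrized Pb-Pb surface. The bounds on $\bar\nu$ are rounded outward.}
\label{tab}
\begin{tabular}{|l|c|c|c|}\hline
$\tau_f$ (fm) & 9.5 & 10.5 & 11.5\\ \hline
$R$ (fm) & 11.47 & 10.91 & 10.42\\
$\phi_c/T_f$ (fm) & 16.47 & 17.44 & 18.33\\
$I_2$, $I_1$ (fm$^{2/3}$) & 4.99, 5.90 & 5.42, 6.50 & 5.85, 7.05\\ \hline
$\bar T$ (MeV) & 258 & 247 & 237\\
$\langle\varepsilon\rangle$ (GeV/fm$^3$) & 1.18 & 1.18 & 1.17\\
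$\langle P\rangle/\langle\varepsilon\rangle$ & 0.22 & 0.18 & 0.15\\
$\bar\nu$ & 21--36 & 23--41 & 25--45\\ \hline
\end{tabular}
\end{table}

By Eq.~(\ref{causal}), any other wall that encloses the straight one can only increase $\phi_c$. The lower limit on $\bar T$ and the upper limit on $\bar\nu$ therefore do not depend on the emission from the wall.

For comparison, lattice QCD gives $\nu\simeq32$ at 250 MeV and $P/\varepsilon\simeq0.17$ at $\varepsilon=1.2$ GeV/fm$^3$ \cite{lattice}. Both are in the range of the table, although no lattice result above $T_f$ was used to compute it. The central temperature averaged over the whole lifetime already exceeds the 230 MeV given as the initial temperature in Ref.~\cite{source}. The upper limits on $\bar\nu$ lie below 47.5, but in the last column the margin is smaller than the uncertainty of the input.

\section{Discussion}

The gain over Refs.~\cite{source,gardim} is that the relations are exact and need no calibration. Table \ref{tab} is not more precise than the calibrated value of Ref.~\cite{gardim}. Equation (\ref{main}) is the most demanding result to apply. For conformal Bjorken flow $\tau_0G/(4\Pi)$ is of order $\frac12(\tau_0/\tau_f)^{2/3}\sim0.1$, so the surface integrals are needed at the percent level. Present fits do not reach this accuracy, and we have not applied section 6 to data.

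Section 6 also relies on the fluid being at rest at a common $\tau_0>0$. Early transverse flow is better represented by $\tau_0=0$, because at early times it takes the same form for any traceless stress tensor \cite{VP}. The results of sections 4, 5 and 7 hold in that limit.

Viscosity lies outside the exact results, but the leading shear correction can be found for slow transverse flow. Take conformal matter with constant $\kappa=2\eta/(3s)$ and $\tau_0=0$. To first order in transverse gradients the Navier-Stokes equations are
\[
\partial_\tau(\tau s)=\frac{2\kappa s}{\tau T},\qquad
\partial_\tau\left[(\tau w+\kappa s)\bm u\right]=-\nabla(\tau P+\kappa s).
\]
In terms of $T_*=T+\kappa/\tau$ the second equation becomes
\[
\partial_\tau(T_*\bm u)=-\nabla T_*-\frac\kappa\tau\left[\nabla\ln s+\frac{2T_*\bm u}{\tau T}\right].
\]
The bracket vanishes on the ideal solution $T\bm u=-\frac32\tau\nabla T$. To first order in $\kappa$, Eq.~(\ref{pot}) therefore holds with $T_*$ in place of $T$. For $\eta/s=0.12$ the difference is 16 MeV at $\tau=1$ fm and under 2 MeV at 10 fm. We have not controlled bulk viscosity, shocks or hadronic rescattering, and we make no claim for $pp$ collisions.

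Finally, the pressure matters for the interpretation of $\varepsilon/T^4=16$. Suppose, as in Ref.~\cite{source}, that $\varepsilon/T^4\le11$ below 210 MeV and $\varepsilon/T^4\le16$ below 230 MeV. Integrating $d(P/T)/dT=\varepsilon/T^2$ from zero gives, at 230 MeV,
\[
\frac{P}{T^4}\le\frac{16}3-\frac53\left(\frac{21}{23}\right)^3\simeq4.06 .
\]
If $\varepsilon/T^4=16$ there, then $\varepsilon-3P\ge3.8\,T^4$. Such matter is not an ideal gas of massless quarks and gluons, for which $\varepsilon=3P$.

\section{Conclusions}

In ideal boost invariant flow the freeze-out surface fixes the flow potential on itself, and through it the thermodynamics of the interior. One surface gives the time averaged temperature and the mean energy density and pressure. With the initial central density and convex expansion it also bounds the mean number of DOF from both sides. Two neighbouring surfaces give the initial temperature, and a family with a common initial shape gives $\varepsilon/T^4$ as a function of temperature. None of these steps uses a string model, the Bjorken estimate, a simulation or an assumed equation of state.

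A simple surface for central Pb-Pb collisions gives values compatible with lattice QCD. The precision is limited mainly by the knowledge of that surface, in particular its lifetime and its early edge. Joint fits of a closed surface to spectra and femtoscopy would improve it directly.

\end{document}
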